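\documentclass{amsart}
\usepackage[margin=1.4in]{geometry}
\usepackage{amssymb}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\PAO}{\mathsf{PA}^1}
\newcommand{\PAT}{\mathsf{PA}^2}
\newcommand{\TAO}{\mathsf{TA}^1}
\newcommand{\TAT}{\mathsf{TA}^2}
\newcommand{\ACA}{\mathsf{ACA}_0}
\newcommand{\WKL}{\mathsf{WKL}}
\newcommand{\EPI}{\mathsf{E_{PI}}}
\newcommand{\IPI}{\mathsf{I_{PI}}}
\newcommand{\vPI}{\vDash_{\mathsf{PI}}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\Con}{\mathrm{Con}}
\newcommand{\Bit}{\mathrm{Bit}}

\title{How Much Potential Is There in Frege's Theorem?}
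\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Which theories can a logicist recover from Hume's Principle if infinity is only potential? Stafford introduced an external and an internal theory of the potentially infinite, and placed their strength between first- and second-order arithmetic. We determine exactly which theories each of them interprets. His negative result for the external theory extends from second-order true arithmetic down to $\ACA$ plus first-order true arithmetic. His negative result for the internal theory assumes that the interpretation is verifiable, and we show that it is false without this assumption. For translations that treat the quantifiers in the usual potentialist way, however, the assumption can be dropped, and the result then holds already for $\ACA$. Both of his positive results extend to weak K\"onig's lemma with full induction.
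\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Potentially Infinite Models}

Hume's Principle says that $\#X=\#Y$ just when $X$ and $Y$ are equinumerous. By Frege's Theorem it suffices, in second-order logic, to interpret second-order Peano arithmetic $\PAT$. But it has no finite models. Building on \citet{Hodes}, \citet{Stafford} asked how much of the theorem survives if there are only ever finitely many objects, though there could always be more. He used the following semantics.

\begin{definition}\label{def:pi}
A \emph{potentially infinite (PI) model} $\M$ consists of:
\begin{enumerate}
\item a countably infinite set $W$ of worlds, with a directed partial order $R$;
\item finite non-empty domains $D(w)$, with $D(w)\subsetneq D(s)$ whenever $R(w,s)$ and $w\neq s$;
\item distinct objects $\ba_0,\ba_1,\dots$, each belonging to some domain.
\end{enumerate}
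At $w$, individual quantifiers range over $D(w)$ and $n$-ary relation quantifiers over all subsets of $D(w)^n$. Variables are rigid, and free variables may take values from any world. At every world $\#X$ denotes $\ba_{|X|}$.
\end{definition}

\begin{exmp}
The \emph{minimal model} $\M_0$ has worlds $(\omega,\leq)$, domains $D(n)=\{0,\dots,n\}$, and $\ba_n=n$.
\end{exmp}

We write $\Gamma\vPI\varphi$ if $\varphi$ holds in every PI model, at every world and under every assignment at which $\Gamma$ holds. PI models can be coded by sets of numbers. As the worlds are finite, satisfaction of a given formula is arithmetical in the code. Stafford's \emph{external} and \emph{internal} theories are
\[
\EPI=\{\varphi\mid\ \vPI\varphi\},\qquad
\IPI=\{\varphi\mid \ACA\vdash\text{``}\vPI\varphi\text{''}\}.
\]
Since $\ACA$ is sound, $\IPI\subseteq\EPI$.\footnote{The arithmetisation is given in Appendix B of \citet{Stafford}. We understand it to include the requirement that each $\ba_n$ belongs to some domain. This is not listed there, but it is part of his Definition 1.2 and is used in his proofs.}

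The theories $T$ to be interpreted are non-modal. Their languages are relational, primitive recursively presented, and first- or second-order. We treat second-order logic as many-sorted logic and count comprehension among the axioms of $T$. The primitive logical operations are $\neg,\wedge,\forall$, and $u,v$ are variables of any sort. The next definition combines Definitions 5.1 and 5.3 of \citet{Stafford}.

\begin{definition}\label{def:trans}
Let $\mathsf P$ be $\EPI$ or $\IPI$. In the first case let $\Gamma\vdash_{\mathsf P}\varphi$ mean $\Gamma\vPI\varphi$, and in the second let it mean that $\ACA$ proves this. A \emph{generalised translation} is a recursive map $(\cdot)^\G$ into the modal language, together with a domain formula $\delta(v)$ for each sort. The map must preserve free variables, commute with the connectives, and satisfy
\begin{equation}\label{eq:ded}
\varphi_1,\dots,\varphi_n\vdash\psi\quad\Longrightarrow\quad
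\delta(\bar v),\varphi_1^\G,\dots,\varphi_n^\G\vdash_{\mathsf P}\psi^\G,
\end{equation}
where $\delta(\bar v)$ lists the domain formulas of the free variables. It \emph{interprets} $T$ in $\mathsf P$ if, for all sentences $\chi$,
\begin{equation}\label{eq:int}
T\vdash\chi\quad\Longrightarrow\quad\chi^\G\in\mathsf P.
\end{equation}
It does so \emph{faithfully} if the converse holds too. For $U\supseteq\PAO$, an interpretation in $\IPI$ is \emph{$U$-verifiable} if $U$ proves the arithmetisations of (\ref{eq:ded}) and (\ref{eq:int}), and proves the totality of $(\cdot)^\G$ and of recursive maps on proofs witnessing them.
\end{definition}

This definition says nothing about the form of a translated quantifier. We call a generalised translation a \emph{Linnebo translation}, after \citet{Linnebo}, if each atomic predicate is translated by a fixed formula and, for variables of every sort,
\begin{equation}\label{eq:lin}
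(\forall v\,\varphi)^\G\equiv\Box\forall v(\delta(v)\rightarrow\varphi^\G).
\end{equation}
The formulas chosen for the domains and the atomic predicates are arbitrary. One example is Stafford's Fregean translation $(\cdot)^\F$ of first-order arithmetic, which is recalled in Section~\ref{sec:defs}. A translation \emph{extends} $\F$ if it agrees with $\F$ on first-order formulas.

\subsection{Main Results}

Write $\PAO$ for first-order Peano arithmetic, and $\TAO$ and $\TAT$ for first- and second-order true arithmetic. The results we improve are Theorems 1.8 and 1.9 of \citet{Stafford}.

\begin{thm}[Stafford]\label{thm:stafford}
The translation $\F$ interprets $\TAO$ in $\EPI$, and it $\PAO$-verifiably interprets $\PAO$ in $\IPI$. On the other hand, $\TAT$ has no interpretation in $\EPI$, and $\PAT$ has no $\PAT$-verifiable interpretation in $\IPI$.
\end{thm}

This leaves open what happens to the theories in between, and whether verifiability is needed in the last claim. Our first two theorems replace these bounds by necessary and sufficient conditions.

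\begin{thm}\label{thm:ext}
Let $T$ be any theory.
\begin{enumerate}
\item[(i)] $T$ is interpretable in $\EPI$ if and only if some complete consistent extension of $T$ is many-one reducible to $\TAO$.
\item[(ii)] $T$ is faithfully interpretable in $\EPI$ if and only if, in addition, its set of theorems is $\Pi^1_1$.
\end{enumerate}
\end{thm}

\noindent Here and below, complete theories are taken to be deductively closed.

\begin{thm}\label{thm:int}
Let $T$ be any theory.
\begin{enumerate}
\item[(i)] $T$ is interpretable in $\IPI$ if and only if it is contained in a consistent recursively enumerable theory. It is faithfully interpretable in $\IPI$ if and only if it is consistent and its set of theorems is recursively enumerable.
\item[(ii)] Suppose that $T$ is consistent and recursively axiomatised, and that $U\supseteq\PAO$. Then $T$ has a $U$-verifiable interpretation in $\IPI$ if and only if
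\[
U\vdash\Con(\PAO)\rightarrow\Con(T).
\]
\end{enumerate}
\end{thm}

For $U=\PAT$ the condition in (ii) says that $\PAT\vdash\Con(T)$. So the last claim of Theorem~\ref{thm:stafford} is the case $T=U=\PAT$. The translation that proves Theorem~\ref{thm:int} is compositional. It departs from (\ref{eq:lin}) in just one way: the formula restricting $v$ may mention the free variables of $\forall v\,\varphi$. Our third theorem shows what happens when this is forbidden.

\begin{thm}\label{thm:lin}
Let $T$ be any theory.
\begin{enumerate}
\item[(i)] Some Linnebo translation interprets $T$ in $\EPI$ if and only if $T$ is relatively interpretable in $\TAO$.
\item[(ii)] Some Linnebo translation interprets $T$ in $\IPI$ if and only if $T$ is relatively interpretable in $\PAO$.
\end{enumerate}
For $T$ in the language of $\PAT$, both equivalences remain true if the translation is required to extend $\F$ and the relative interpretation is required to be an $\omega$-interpretation.
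\end{thm}

An \emph{$\omega$-interpretation} is one that leaves first-order formulas unchanged. We can now locate the boundary within second-order arithmetic. Let $\WKL$ be $\WKL_0$ with induction for all second-order formulas.

\begin{thm}\label{thm:arith}\leavevmode
\begin{enumerate}
\item[(i)] A single Linnebo translation extending $\F$ interprets $\WKL+\TAO$ in $\EPI$ and $\PAO$-verifiably interprets $\WKL$ in $\IPI$.
\item[(ii)] No generalised translation interprets $\ACA+\TAO$ in $\EPI$.
\item[(iii)] No Linnebo translation, and no generalised translation extending $\F$, interprets $\ACA$ in $\IPI$, whether verifiably or not.
\item[(iv)] Some generalised translation interprets $\PAT$ in $\IPI$, faithfully and $(\PAO+\Con(\PAT))$-verifiably. Some Linnebo translation interprets $\PAT$ in $\EPI$.
\end{enumerate}
\end{thm}

Part (i) strengthens both positive claims of Theorem~\ref{thm:stafford}, and part (ii) strengthens its first negative claim. Part (iv) shows that the second negative claim becomes false when verifiability is omitted. Part (iii) restores that claim for two natural classes of translations, with $\ACA$ in place of $\PAT$.

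\subsection{Other Potentialisms and Other Translations}

\citet[\S7]{LS} observed that the potentialist translation of comprehension fails, because it calls for a set of all the numbers. Theorem~\ref{thm:arith} shows that no other treatment of the set variables can secure even arithmetical comprehension over the Fregean numbers. \citet{Shapiro} gives a different potentialist account of Frege arithmetic, in which Hume's Principle serves only as a criterion of identity.

Our proofs draw on several earlier ideas. \citet{PK} studied recursive maps on sentences that preserve deduction and the connectives, and showed that such maps can embed strong theories in weak ones. At the level of sentences, the existence claim in Theorem~\ref{thm:int}.i is an instance of their phenomenon. Our construction adds a compositional clause for the quantifiers and attains the exact condition for verifiability. It rests on the idea of \citet{Mycielski} that a finite part of a consistent theory holds in a finite structure when nested quantifiers range over growing stages; see also \citet{Eberl}. The use of a largest available approximation inside arithmetic follows \citet{Feferman}, and its use with finite models is close to \citet{Visser}.

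The $\omega$-interpretation of $\WKL_0$ in first-order arithmetic is due to \citet{Hajek} and \citet{Avigad}. We include a short proof of the case we need, by the method of \citet{Wong}. The truth definition in Section~\ref{sec:arith} goes back to \citet{Mostowski}. That $\ACA$ is not relatively interpretable in $\PAO$ is well known.

\subsection{Outline of paper}

Section~\ref{sec:defs} shows how to pass between arithmetic and the modal language in both directions. Sections~\ref{sec:ext}--\ref{sec:arith} prove the four theorems in turn. The standard facts (A1)--(A5) that we cite are stated in Appendix~\ref{ap}.

\section{Definitions for a Modal Arithmetic}\label{sec:defs}

We begin with the definitions of \citet[\S2]{Stafford}. Set-theoretic notation is used as an abbreviation, and $P_u$ is $\{t\mid Put\}$. Let $0=\#\varnothing$ and
\begin{align*}
Sxy\equiv{}&\Diamond\exists X,u\,[Xu\wedge y=\#X\wedge x=\#(X-\{u\})],\\
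+(x,y,z)\equiv{}&\Diamond\exists X,Y[X\cap Y=\varnothing\wedge x=\#X\wedge y=\#Y\wedge z=\#(X\cup Y)],\\
\times(x,y,z)\equiv{}&\Diamond\exists Y,P\,[y=\#Y\wedge\forall u\in Y(x=\#P_u)\wedge z=\#\textstyle\bigcup_{u\in Y}P_u\\
&\qquad\wedge\forall u,u'\in Y(u\neq u'\rightarrow P_u\cap P_{u'}=\varnothing)],\\
\nn x\equiv{}&\exists y(y=0)\wedge\big(x=0\ \vee\\
&\qquad\forall X[\forall y(S0y\rightarrow Xy)\wedge\forall y,z(Xy\wedge Syz\rightarrow Xz)\rightarrow Xx]\big).
\end{align*}
Then $\F$ is the Linnebo translation with domain $\nn$ that uses these definitions and leaves identity alone.

We need to extend $\F$ in two ways. First, the sizes of the worlds can be used to store a set of numbers. Let $\Bit(n,m)$ be an arithmetical formula saying that the $n$th binary digit of $m$ is $1$. Put
\begin{align*}
A_\M&=\{n\mid\exists s\in W\,\forall t\in W\,(R(s,t)\rightarrow\Bit(n,|D(t)|))\},\\
O(x)&\equiv\Diamond\Box\exists Z[\forall z\,Zz\wedge\Diamond\exists y(y=\#Z\wedge\Bit^\F(x,y))].
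\end{align*}

Second, translations must preserve free variables, so we need relation variables to be able to stand for numbers. Say that the object $\ba_n$ \emph{codes} $n$, and that a finite relation $X$ \emph{codes} the cardinality of its diagonal $\{z\mid Xz\dots z\}$. Put
\[
C(X,y)\equiv\Diamond\exists Y[y=\#Y\wedge\Box\forall z(Yz\leftrightarrow Xz\dots z)].
\]

\begin{definition}
Let $\mathcal L(A)$ be the relational language of first-order arithmetic with an extra unary predicate $A$. We allow every variable of the modal language, whatever its sort, to serve as a number variable of $\mathcal L(A)$. The map $(\cdot)^\natural$ from $\mathcal L(A)$ to the modal language is defined as follows.
\begin{enumerate}
\item On atomic formulas containing only individual variables it agrees with $\F$, and $(Ax)^\natural\equiv O(x)$.
\item Suppose the atomic formula $\alpha$ has occurrences $X_1,\dots,X_r$ of relation variables, and $\alpha'$ results from replacing them by fresh individual variables $y_1,\dots,y_r$. Then $\alpha^\natural\equiv\Diamond\exists\bar y(\bigwedge_iC(X_i,y_i)\wedge(\alpha')^\natural)$.
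\item It commutes with the connectives, and
\[
(\forall x\,\theta)^\natural\equiv\Box\forall x(\nn x\rightarrow\theta^\natural),\qquad
(\forall X\theta)^\natural\equiv\Box\forall X\,\theta^\natural.
\]
\end{enumerate}
\end{definition}

\subsection{Some useful results}

The first lemma collects facts that are essentially in \citet[\S\S2--3]{Stafford}.

\begin{lem}\label{lem:basic}
$\ACA$ proves the following for every world $w$ of every PI model.
\begin{enumerate}
\item[(a)] Every finite set of objects is included in the domain of a world accessible from $w$.
\item[(b)] At $w$, the formulas $S\ba_m\ba_n$, $+(\ba_l,\ba_m,\ba_n)$ and $\times(\ba_l,\ba_m,\ba_n)$ hold just when $m+1=n$, $l+m=n$ and $lm=n$ respectively.
\item[(c)] $\nn c$ holds at $w$ just when $c=\ba_n$ for some $n$ with $\ba_0,\dots,\ba_n\in D(w)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows from directedness, by induction on the size of the set. As the $\ba_n$ are distinct, $w$ therefore accesses arbitrarily large worlds. So when an equation in (b) holds, witnesses of the required sizes exist at an accessible world. Conversely, counting the elements of any witnesses gives the equation.

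For (c), both sides fail if $\ba_0\notin D(w)$. Otherwise let $m$ be least with $\ba_m\notin D(w)$. The formula $S$ holds only between objects $\ba_i$. So by (b), the set $\{\ba_i\mid 0<i<m\}$ satisfies at $w$ the two closure conditions in the definition of $\nn$. By induction on $i$, it is included in every set that satisfies them.
\end{proof}

\begin{lem}\label{lem:real}
Every $A\subseteq\omega$ is $A_\M$ for some PI model $\M$.
\end{lem}

\begin{proof}
Let $s_k=2^k+\sum\{2^i\mid i<k,\ i\in A\}$. Then $2^k\leq s_k<2^{k+1}$. So there is a PI model with worlds $(\omega,\leq)$, domains $D(k)=\{0,\dots,s_k-1\}$ and $\ba_n=n$. For all $k>n$ we have $\Bit(n,s_k)$ if and only if $n\in A$.
\end{proof}

\begin{lem}\label{lem:up}
For each $\mathcal L(A)$-formula $\theta(\bar v)$, $\ACA$ proves: if $\M$ is a PI model, $w$ is a world, and the values $\bar c$ code the numbers $\bar n$, then
\[
\M,w\vDash\theta^\natural(\bar c)\quad\Longleftrightarrow\quad\theta(\bar n)\text{ holds with }A=A_\M.
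\]
Moreover, $\PAO$ proves that there is such an $\ACA$-proof for every $\theta$.
\end{lem}

\begin{proof}
We use induction on $\theta$, treating all worlds at once. The connectives are immediate. For the quantifiers, start at any world and consider the values reached by $\Box\forall x(\nn x\rightarrow\cdots)$ or by $\Box\forall X$. By Lemma~\ref{lem:basic}(a) and (c), each of them codes a number, and each number is coded by one of them. The induction hypothesis applies at the world where the value is reached, and gives the claim.

Atomic formulas without $A$ or relation variables are covered by Lemma~\ref{lem:basic}(b). So the lemma holds for all formulas built from these, and in particular for $\Bit$. Hence $O(\ba_n)$ holds at $w$ just when there is an $s$ accessible from $w$ such that $\Bit(n,|D(t)|)$ for all $t$ accessible from $s$. By directedness this is equivalent to $n\in A_\M$.

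Finally, every object exists at some world accessible from any given one. So $\Box\forall z(Yz\leftrightarrow Xz\dots z)$ holds just when $Y$ is the diagonal of $X$. By Lemma~\ref{lem:basic}(a), $C(X,y)$ then holds just when $y=\ba_n$ for the $n$ coded by $X$. This settles the remaining atomic formulas.

Each step of the induction is an instance of one of finitely many proof patterns. The $\ACA$-proofs are thus built by primitive recursion on $\theta$, and $\PAO$ verifies the construction.
\end{proof}

\begin{rem}
By Lemmas~\ref{lem:real} and~\ref{lem:up}, a $\Pi^1_1$ sentence $\forall A\,\theta$ is true if and only if $\theta^\natural\in\EPI$. Stafford notes that $\EPI$ is $\Pi^1_1$, and we now see that it is $\Pi^1_1$-complete.
\end{rem}

To return to arithmetic we use the minimal model. Code finite relations by numbers, and let $\varphi^\circ(w,\bar v)$ be the first-order formula obtained by writing out the satisfaction clauses for $\M_0,w\vDash\varphi(\bar v)$. The map $\varphi\mapsto\varphi^\circ$ is recursive.

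\begin{lem}\label{lem:down}
Let $\varphi$ be a sentence. If $\varphi\in\EPI$ then $\TAO\vdash\forall w\,\varphi^\circ$. If $\varphi\in\IPI$ then $\PAO\vdash\forall w\,\varphi^\circ$.
\end{lem}

\begin{proof}
The first claim holds because $\M_0$ is a PI model. As $\ACA$ proves that $\M_0$ exists and is a PI model, $\varphi\in\IPI$ gives $\ACA\vdash\forall w\,\varphi^\circ$. Now apply conservativity (A1).
\end{proof}

\begin{lem}\label{lem:compl}
If $\G$ interprets $T$ in $\EPI$ or in $\IPI$, then the set of sentences $T_\G=\{\chi\mid\M_0,0\vDash\chi^\G\}$ is a complete consistent extension of $T$, and it is many-one reducible to $\TAO$.
\end{lem}

\begin{proof}
The set $T_\G$ contains all theorems of $T$. As $\G$ commutes with the connectives, $T_\G$ is closed under conjunction and modus ponens, and contains exactly one of $\chi$ and $\neg\chi$. So it is deductively closed, complete and consistent. The reduction is $\chi\mapsto(\chi^\G)^\circ(0)$.
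\end{proof}

\section{Proof of Theorem~\ref{thm:ext}}\label{sec:ext}

The condition in (i) is necessary by Lemma~\ref{lem:compl}. A faithful interpretation reduces the theorems of $T$ to the $\Pi^1_1$ set $\EPI$, so the further condition in (ii) is necessary too.

For sufficiency we have to translate open formulas as well as sentences. By a \emph{$T$-type} we mean a maximal consistent set of formulas including $T$, with free variables treated as constants.

\begin{lem}\label{lem:type}
Suppose $T$ has a complete consistent extension $T'$ that is many-one reducible to $\TAO$. Then there are a $T$-type $K_0$ and a recursive map $g$ from formulas to first-order arithmetical sentences such that $\varphi\in K_0$ if and only if $g(\varphi)$ is true.
\end{lem}

\begin{proof}
Let $f$ be the reduction, whose values we may take to be sentences. List all formulas effectively as $\varphi_0,\varphi_1,\dots$. Let $\psi_n$ be $\varphi_n$ if the existential closure of $\psi_0\wedge\dots\wedge\psi_{n-1}\wedge\varphi_n$ is in $T'$, and let it be $\neg\varphi_n$ otherwise. By induction, the existential closure of $\psi_0\wedge\dots\wedge\psi_n$ is always in $T'$. So $K_0=\{\psi_n\mid n\in\omega\}$ is a $T$-type.

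Consider the existential closures $\chi$ of the finitely many formulas $\pm\varphi_0\wedge\dots\wedge\pm\varphi_j$ with $j\leq n$. The statement $\varphi_n\in K_0$ is a Boolean combination, computable from $n$, of the statements $\chi\in T'$. Let $g(\varphi_n)$ be the same Boolean combination of the sentences $f(\chi)$.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{thm:ext}]
Suppose we have a recursive map $h$ from formulas to $\mathcal L(A)$-sentences such that, for every $A\subseteq\omega$, the set
\[
K_A=\{\varphi\mid h(\varphi)\text{ is true of }A\}
\]
is a $T$-type. If $\varphi$ is atomic or begins with a quantifier, let $\varphi^\G$ be the conjunction of $h(\varphi)^\natural$ with a logical truth having the same free variables as $\varphi$. Extend $\G$ through the connectives, and take logical truths as the domain formulas. At every world and under every assignment,
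\begin{equation}\label{eq:type}
\M,w\vDash\varphi^\G\quad\Longleftrightarrow\quad\varphi\in K_{A_\M}.
\end{equation}
For atomic and quantified $\varphi$ this is Lemma~\ref{lem:up}. It follows for all $\varphi$ because both sides respect the connectives. As $T$-types include $T$ and are closed under consequence, $\G$ satisfies (\ref{eq:ded}) and (\ref{eq:int}). Taking $h=g$ proves (i).

For (ii), suppose the set of theorems of $T$ is $\Pi^1_1$. A set $K$ is a $T$-type just when it is maximal consistent and every sentence is either in $K$ or not a theorem of $T$. This condition is $\Sigma^1_1$. Place $K$ on the even numbers and a witness to the condition on the odd numbers. We obtain an $\mathcal L(A)$-sentence $\beta$ such that the $T$-types are exactly the sets $\{\varphi\mid 2\ulcorner\varphi\urcorner\in A\}$ for $A$ satisfying $\beta$. Put
\[
h(\varphi)\equiv(\beta\wedge A(2\ulcorner\varphi\urcorner))\vee(\neg\beta\wedge g(\varphi)).
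\]
Every $K_A$ is a $T$-type, and now every $T$-type is some $K_A$. If $T\nvdash\chi$, choose $A$ with $\neg\chi\in K_A$. By Lemma~\ref{lem:real} and (\ref{eq:type}), $\chi^\G$ fails in some PI model. So $\G$ is faithful.
\end{proof}

\section{Proof of Theorem~\ref{thm:int}}\label{sec:int}

Fix a recursively axiomatised theory $T$. We let proofs include the computations that recognise their axioms, so that the proof predicate is primitive recursive. This predicate is used both in $\Con(T)$ and in the arithmetisation of (\ref{eq:int}). Proofs may end in open formulas, and $0$ is not the code of a proof.

The difficulty is that $\ACA$ may be unable to prove the consistency even of a finite part of $T$, and so cannot be expected to supply a model. We use finite substitutes for models, whose existence can be checked by computation.

\begin{definition}
A \emph{staged structure} is a pair $\B=(\Delta,\ell)$. Here $\Delta$ is a set of atomic facts $\langle P,\bar n\rangle$, with $P$ an atomic predicate of the language of $T$ and $\bar n$ numbers, and $\ell$ is a partial function from $\omega$ to $\omega$ with $\ell(0)=0$. Identity and predication count as atomic predicates. Variables of all sorts take their values in the domain of $\ell$.

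Atomic formulas are evaluated by $\Delta$, and the connectives as usual. If $\bar n$ are the values of exactly the free variables of $\forall v\,\varphi$, then
\[
\B\vDash\forall v\,\varphi(v,\bar n)\quad\Longleftrightarrow\quad
\B\vDash\varphi(m,\bar n)\text{ for all $m$ with }\ell(m)\leq1+\max\ell(\bar n),
\]
where the maximum of the empty list is $0$.

We call $\B$ \emph{finite} if $\Delta$ and $\ell$ are finite. We call it \emph{$k$-good} if every formula having a $T$-proof with code at most $k$ holds in $\B$ whenever its free variables take values $n$ with $\ell(n)=0$.
\end{definition}

For finite $\B$, satisfaction and $k$-goodness are primitive recursive. So the statement $\mathrm{Good}(k)$, that a finite $k$-good structure exists, is $\Sigma_1$. The next lemma is a form of Mycielski's argument.

\begin{lem}\label{lem:good}
$\PAO\vdash\Con(T)\rightarrow\forall k\,\mathrm{Good}(k)$.
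\end{lem}

\begin{proof}
Assume $\Con(T)$. By (A3) there is a model $\mathcal A$ of $T$, with a definable satisfaction relation, in which every sort has domain $\omega$. Given $k$, let $\Phi$ be the finite set of subformulas of formulas having proofs with code at most $k$. Let $d$ bound their quantifier depth.

Put $B_0=\{0\}$. Obtain $B_{i+1}$ from $B_i$ by adding the least counterexample to each $\forall v\,\varphi(v,\bar n)$ that is false in $\mathcal A$, where $\forall v\,\varphi\in\Phi$ and $\bar n\in B_i$. Each $B_i$ is finite. For $m\in B_d$ let $\ell(m)$ be the least $i$ with $m\in B_i$. Let $\Delta$ consist of the atomic facts true in $\mathcal A$ whose arguments lie in $B_d$ and whose predicates occur in $\Phi$.

We claim that $\B=(\Delta,\ell)$ and $\mathcal A$ agree on $\psi(\bar n)$ whenever $\psi\in\Phi$ has depth $e$ and $\bar n\in B_{d-e}$. The proof is by induction on $\psi$, and only the case $\psi\equiv\forall v\,\varphi$ needs comment. Let $i=\max\ell(\bar n)$, so that $i\leq d-e$. In $\B$ the quantifier ranges over $B_{i+1}\subseteq B_{d-(e-1)}$, where the induction hypothesis applies to $\varphi$. And $B_{i+1}$ contains a counterexample if $\mathcal A$ does. This proves the claim. As $\mathcal A$ is a model of $T$, it follows that $\B$ is $k$-good.
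\end{proof}

Working in $\ACA$, we assign a staged structure $\B_A$ to each set $A$. There are three cases.
\begin{enumerate}
\item If $A$ is the satisfaction relation of a model of $T$ in which every sort has domain $\omega$, let $\B_A$ be that model, with $\ell$ constantly $0$.
\item If not, but $\Con(T)$ holds, let $\B_A$ be the model given by (A3), with $\ell$ constantly $0$.
\item Otherwise some $p$ codes a $T$-proof of a contradiction $\psi\wedge\neg\psi$. Then $\mathrm{Good}(k)$ fails for all $k\geq p$, while $\mathrm{Good}(0)$ holds trivially. Let $k^*$ be greatest with $\mathrm{Good}(k^*)$, and let $\B_A$ be the finite $k^*$-good structure with least code.
\end{enumerate}
The case distinction is arithmetical in $A$. In each case, so are $\B_A$ and its satisfaction relation. Furthermore,
\begin{equation}\label{eq:good}
\ACA\vdash\forall A\,\forall k\,(\mathrm{Good}(k)\rightarrow\B_A\text{ is $k$-good}).
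\end{equation}
In the first two cases this is soundness, since staged satisfaction is then ordinary satisfaction. In the third it holds because $\mathrm{Good}(k)$ implies $k\leq k^*$.

Using the definitions of the components $\Delta$ and $\ell$ of $\B_A$, translate the language of $T$ into $\mathcal L(A)$. The translation commutes with the connectives, and
\[
(P\bar v)^\dagger\equiv\langle P,\bar v\rangle\in\Delta,\qquad
(\forall v\,\varphi)^\dagger\equiv\forall v\,(\ell(v)\leq1+\max\ell(\bar u)\rightarrow\varphi^\dagger).
\]
Here $\bar u$ lists the free variables of $\forall v\,\varphi$, and the inequality is taken to assert that its terms are defined. Finally put
\[
\varphi^\G\equiv(\varphi^\dagger)^\natural.
\]
Let $\delta(v)$ be $(\ell(v)=0)^\natural$, conjoined with $\nn v$ when $v$ is an individual variable. The map $\G$ is primitive recursive, preserves free variables and commutes with the connectives.

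\begin{lem}\label{lem:verify}
$\PAO+\Con(T)$ proves that, for every formula $\varphi(\bar v)$, if $T\vdash\varphi$ then $\ACA\vdash\text{``}\delta(\bar v)\vPI\varphi^\G\text{''}$.
\end{lem}

\begin{proof}
Reason in $\PAO+\Con(T)$, and let $p$ code a $T$-proof of $\varphi$. By Lemma~\ref{lem:good} we have $\mathrm{Good}(p)$. By (A4), $\ACA$ proves both $\mathrm{Good}(p)$ and that $p$ codes a $T$-proof of $\varphi$. By (\ref{eq:good}), it then proves that $\B_A\vDash\varphi(\bar n)$ for all $A$ and all $\bar n$ on which $\ell$ is $0$.

The clauses for $\dagger$ are the clauses for staged satisfaction. So by recursion on the subformulas of $\varphi$ we obtain an $\ACA$-proof that $\B_A\vDash\varphi(\bar n)$ is equivalent to $\varphi^\dagger(\bar n)$, for $\bar n$ in the domain of $\ell$. Hence
\[
\ACA\vdash\forall A\,\forall\bar n\,\big(\textstyle\bigwedge_i\ell(n_i)=0\rightarrow\varphi^\dagger(\bar n)\big).
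\]
Provably in $\ACA$, any values satisfying $\delta(\bar v)$ code numbers, by Lemma~\ref{lem:basic}(c). The result follows by taking $A=A_\M$ and applying Lemma~\ref{lem:up}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:int}.i]
Let $T$ be consistent and recursively axiomatised. Then the conclusion of Lemma~\ref{lem:verify} is true. For sentences it gives (\ref{eq:int}), and for the formulas $\varphi_1\wedge\dots\wedge\varphi_n\rightarrow\psi$ it gives (\ref{eq:ded}). So $\G$ interprets $T$ in $\IPI$.

Suppose $T\nvdash\chi$. Let $A$ be the satisfaction relation of a model of $T+\neg\chi$ in which every sort has domain $\omega$. Then the first case applies and $\chi^\dagger$ is false of $A$. By Lemmas~\ref{lem:real} and~\ref{lem:up}, $\chi^\G$ is not in $\EPI$, and so it is not in $\IPI$. Thus $\G$ is faithful. Every recursively enumerable theory has a recursive axiomatisation, and an interpretation of a theory also interprets its subtheories. This proves that both conditions are sufficient.

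Conversely, let $\mathcal H$ interpret an arbitrary theory $T$ in $\IPI$. The set $\{\chi\mid\chi^{\mathcal H}\in\IPI\}$ is recursively enumerable and includes $T$. It is consistent because it is included in the theory $T_{\mathcal H}$ of Lemma~\ref{lem:compl}. If $\mathcal H$ is faithful, it is the set of theorems of $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:int}.ii]
Suppose $U\vdash\Con(\PAO)\rightarrow\Con(T)$, and reason in $U$. If $T$ is consistent, the conclusion of Lemma~\ref{lem:verify} holds. If $T$ is inconsistent, then so are $\PAO$ and $\ACA$, and that conclusion holds trivially. Thus $U$ proves the arithmetisations of (\ref{eq:ded}) and (\ref{eq:int}) for $\G$. For the maps on proofs, search for the least $\ACA$-proof of the required statement. We have just shown in $U$ that the search ends.

Conversely, let $\mathcal H$ be a $U$-verifiable interpretation of $T$ in $\IPI$, and fix a sentence $\psi$. Then $U$ proves that if $T$ is inconsistent, $\ACA$ proves ``$\vPI\psi^{\mathcal H}\wedge\neg\psi^{\mathcal H}$''. But $\ACA$ refutes this statement, since it proves that $\M_0$ is a PI model, and $\PAO$ can check the refutation. So $U\vdash\Con(\ACA)\rightarrow\Con(T)$. By (A1), $U\vdash\Con(\PAO)\rightarrow\Con(T)$.
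\end{proof}

\begin{rem}
Stafford's definition displays only one domain formula, whereas we have allowed one for each sort. Theorems~\ref{thm:ext} and~\ref{thm:int} do not depend on this. The proofs of necessity use only sentences, and the domain formulas in Section~\ref{sec:ext} are trivial. They can be made trivial here as well, at the cost of the compositional quantifier clause: translate each atomic or quantified $\varphi$ by $(\varphi^\dagger(0,\dots,0))^\natural$, padded with its free variables as in Section~\ref{sec:ext}.
\end{rem}

\section{Proof of Theorem~\ref{thm:lin}}\label{sec:lin}

Let $(\mathsf P,\mathsf B)$ be either $(\EPI,\TAO)$ or $(\IPI,\PAO)$. The theorem is the conjunction of the next two lemmas.

\begin{lem}\label{lem:compose}
If $T$ is relatively interpretable in $\mathsf B$, then a Linnebo translation interprets $T$ in $\mathsf P$. An $\omega$-interpretation yields a translation extending $\F$.
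\end{lem}

\begin{proof}
Let $\iota$ be the interpretation. By pairing we may take it to be one-dimensional, and to use each variable of $T$ as a number variable with the same name. Let $d(v)$ be its domain formula for the sort of $v$. Put $\varphi^\G\equiv(\varphi^\iota)^\natural$, and let $\delta(v)$ be $d(v)^\natural$, conjoined with $\nn v$ for individual variables. After merging consecutive antecedents, $\G$ has the form (\ref{eq:lin}).

If $T\vdash\varphi(\bar v)$ then $\mathsf B\vdash\bigwedge_i d(v_i)\rightarrow\varphi^\iota$. So $\delta(\bar v)\vdash_{\mathsf P}\varphi^\G$ by Lemmas~\ref{lem:basic}(c) and~\ref{lem:up}. This gives (\ref{eq:ded}) and (\ref{eq:int}). The last claim holds because $\natural$ extends $\F$.
\end{proof}

For the converse we must extract an ordinary structure from a Kripke model. We have not assumed that the domain formulas, or the translations of atomic formulas, keep their truth values from one world to the next. The stability we need will come from the translations of logical truths with vacuous quantifiers.

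\begin{lem}\label{lem:limit}
If a Linnebo translation $\G$ interprets $T$ in $\mathsf P$, then $T$ is relatively interpretable in $\mathsf B$. If $\G$ extends $\F$, then $T$ has an $\omega$-interpretation in $\mathsf B$.
\end{lem}

\begin{proof}
We work in $\M_0$. Say that a value $c$ is \emph{admitted at} $s$ if it is in the range of the quantifiers of its sort at $s$, and $\delta(c)$ holds at $s$. Call $c$ \emph{admitted} if it is admitted at some world. Call a world \emph{inhabited} if some individual is admitted there.

For each sort, the translation of a logical truth $\exists v\top$ holds at every world. So each sort has admitted values, and there are arbitrarily large inhabited worlds. We first show:
\begin{enumerate}
\item[$(*)$] Suppose $T\vdash\psi(v_1,\dots,v_n)$, each $c_i$ is admitted at a world $s_i\leq s$, and some value $b$ is admitted at $s$. Then $\psi^\G(\bar c)$ holds at $s$.
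\end{enumerate}
The worlds of $\M_0$ are linearly ordered, so we may renumber the variables to get $s_1\leq\dots\leq s_n$. Let $u$ be a fresh variable of the same sort as $b$. The sentence $\forall v_1\dots\forall v_n\forall u\,\psi$ is a theorem of $T$, so its translation holds at world $0$. Instantiate its quantifiers with $c_1$ at $s_1$, then $c_2$ at $s_2$, and so on, ending with $b$ at $s$. This proves $(*)$.

For admitted $\bar c$, write $\Vdash\varphi(\bar c)$ if $\varphi^\G(\bar c)$ holds at all sufficiently large inhabited worlds. If $z$ is an individual variable not free in $\varphi$, then (\ref{eq:lin}) gives
\begin{equation}\label{eq:limit}
\Vdash\varphi(\bar c)\quad\Longleftrightarrow\quad(\forall z\,\varphi)^\G(\bar c)\text{ holds at some world}.
\end{equation}
We check that $\Vdash$ obeys Tarski's clauses over the admitted values. The clause for conjunction is immediate.

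For negation, apply $(*)$ to the logical truth $\forall z\,\varphi\vee\forall z\,\neg\varphi$ at a large inhabited world. By (\ref{eq:limit}), either $\Vdash\varphi(\bar c)$ or $\Vdash\neg\varphi(\bar c)$. They cannot both hold, since there are arbitrarily large inhabited worlds.

For the quantifier, suppose that $\Vdash\forall v\,\varphi(v,\bar c)$ and that $b$ is admitted. Applying $(*)$ to $\forall v\,\varphi\rightarrow\varphi$ at all large inhabited worlds gives $\Vdash\varphi(b,\bar c)$. Now suppose that $\Vdash\forall v\,\varphi(v,\bar c)$ fails. Choose worlds $s_i$ at which the $c_i$ are admitted. Then $(\forall v\,\varphi)^\G(\bar c)$ is false at some $w$ beyond all the $s_i$. By (\ref{eq:lin}) there are $s\geq w$ and $b$ admitted at $s$ such that $\neg\varphi^\G(b,\bar c)$ holds at $s$. Apply $(*)$ at $s$ to the logical truth $\neg\varphi\rightarrow\forall z\,\neg\varphi$. By (\ref{eq:limit}) we get $\Vdash\neg\varphi(b,\bar c)$, as required.

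So $\Vdash$ is satisfaction in the structure whose elements are the admitted values and whose atomic facts are given by $\Vdash$. Every sentence provable in $T$ is true there, because its translation holds at all worlds. This includes the identity axioms.

The domains and atomic relations of this structure have first-order arithmetical definitions, obtained from $(\cdot)^\circ$. For each theorem $\chi$ of $T$, the argument that $\chi$ is true in the structure concerns only the subformulas of $\chi$. Each use of $(*)$ is a finite case distinction on the order of the $s_i$. The argument is therefore a derivation in $\PAO$ from finitely many sentences $\forall w\,(\xi^\G)^\circ$ with $T\vdash\xi$. By Lemma~\ref{lem:down}, $\mathsf B$ proves these sentences. So we have a relative interpretation of $T$ in $\mathsf B$.

If $\G$ extends $\F$, then by Lemma~\ref{lem:basic} and (A1), $\PAO$ proves that every individual is admitted and that the arithmetical relations of the structure are the usual ones. So we may leave first-order formulas unchanged.
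\end{proof}

\section{Proof of Theorem~\ref{thm:arith}}\label{sec:arith}

The positive part needs the following easy case of H\'ajek's theorem.

\begin{lem}\label{lem:wkl}
There is an $\omega$-interpretation of $\WKL$ in $\PAO$, and $\PAO$ proves that it is one.
\end{lem}

\begin{proof}
Reason in $\PAO$. By (A2), $\mathrm I\Sigma_1$ is consistent. It remains so when we add a constant $c$ and the axioms $c>n$ for all numerals $n$. Let $\mathcal K$ be the model of this theory given by (A3). The values of the numerals form an initial segment of $\mathcal K$ below $c$, which we identify with the numbers. Let the set variables range over the elements $e$ of $\mathcal K$, and read $n\in e$ as $\mathcal K\vDash\Bit(n,e)$. Every instance of induction then becomes an instance of first-order induction.

By (A5) it remains to check $\Sigma^0_1$ separation. Let $\theta_0,\theta_1$ be bounded formulas with parameters, such that no $n$ satisfies both $\exists m\,\theta_0(n,m)$ and $\exists m\,\theta_1(n,m)$. Read them in $\mathcal K$, with $\Bit$ for membership. As they are bounded, their truth values on the initial segment do not change. Since $\mathcal K\vDash\mathrm I\Sigma_1$, it has an element $e$ whose binary digits below $c$ mark exactly those $n$ for which
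\[
\mathcal K\vDash\exists m<c\,(\theta_0(n,m)\wedge\forall m'\leq m\,\neg\theta_1(n,m')).
\]
If $\theta_0(n,m)$ holds for numbers $n,m$, then $m$ witnesses that $n\in e$. If $\theta_1(n,m')$ holds for numbers $n,m'$, then any witness to $\theta_0(n,\cdot)$ in $\mathcal K$ lies beyond the initial segment. It therefore exceeds $m'$, and so $n\notin e$. Thus $e$ separates the two conditions.

The proofs of the translated axioms are instances of fixed patterns, so $\PAO$ verifies that they all exist.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:arith}.i]
The interpretation of Lemma~\ref{lem:wkl} leaves first-order sentences unchanged, so it also interprets $\WKL+\TAO$ in $\TAO$. Apply Lemma~\ref{lem:compose}, which gives the same translation in both cases. For $\IPI$, the proof of that lemma can be carried out in $\PAO$, by the final claims of Lemmas~\ref{lem:up} and~\ref{lem:wkl}. The maps on proofs are again given by search.
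\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:arith}.ii]
Let $\mathrm{Tr}(x)$ say that some set obeys Tarski's clauses for the subformulas of the first-order sentence $x$, under all assignments, and counts $x$ as true. For each particular first-order sentence $\theta$, arithmetical comprehension provides a set obeying these clauses. Any such set is correct on each of the finitely many subformulas of $\theta$. Hence
\begin{equation}\label{eq:tr}
\ACA\vdash\mathrm{Tr}(\ulcorner\theta\urcorner)\leftrightarrow\theta.
\end{equation}

Suppose $\ACA+\TAO$ were interpretable in $\EPI$. By Theorem~\ref{thm:ext} it has a complete consistent extension $T'$ with a many-one reduction $f$ to $\TAO$. We may take the values of $f$ to be first-order sentences. As $T'$ is consistent and includes $\TAO$, a first-order sentence is in $T'$ just when it is true. So for all sentences $\chi$,
\[
\chi\in T'\quad\Longleftrightarrow\quad f(\chi)\in T'.
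\]
The function $f$ is representable in $\ACA$. By the diagonal lemma there is a second-order sentence $\lambda$ with $\ACA\vdash\lambda\leftrightarrow\neg\mathrm{Tr}(f(\ulcorner\lambda\urcorner))$. By (\ref{eq:tr}), $\ACA\vdash\lambda\leftrightarrow\neg f(\lambda)$. So $\lambda\in T'$ just when $f(\lambda)\notin T'$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:arith}.iii]
Suppose $\G$ extends $\F$ and interprets $\ACA$ in $\IPI$, or even in $\EPI$. If $\ACA+\TAO\vdash\chi$, then $\ACA\vdash\theta\rightarrow\chi$ for some true first-order $\theta$. So $\theta^\F\rightarrow\chi^\G$ is valid, and $\theta^\F$ is valid by Lemma~\ref{lem:up}. Hence $\G$ interprets $\ACA+\TAO$ in $\EPI$, contrary to (ii).

Suppose instead that a Linnebo translation interprets $\ACA$ in $\IPI$. By Theorem~\ref{thm:lin}, $\ACA$ is relatively interpretable in $\PAO$. Being finitely axiomatisable, it is then relatively interpretable in some $\mathrm I\Sigma_n$ with $n\geq1$. So is its finitely axiomatisable subtheory $\mathrm I\Sigma_{n+1}$. But $\mathrm I\Sigma_{n+1}$ proves $\Con(\mathrm I\Sigma_n)$, and so it would prove its own consistency. The second incompleteness theorem rules this out.
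\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:arith}.iv]
$\PAT$ is consistent and recursively axiomatised. So the translation of Section~\ref{sec:int} interprets it faithfully in $\IPI$, and is $U$-verifiable for $U=\PAO+\Con(\PAT)$. By (A3), $\PAT$ is relatively interpretable in $\TAO$. The second claim now follows from Theorem~\ref{thm:lin}.i.
\end{proof}

\begin{rem}
The last argument applies to every consistent arithmetically definable theory. So for each $n$, $\EPI$ interprets $\PAT$ together with all true $\Pi_n$ sentences. Thus part (ii) fails if $\TAO$ is cut down to any bounded level, and by part (i) it fails if $\ACA$ is replaced by $\WKL$.
\end{rem}

\section{Conclusion}

Whether the potentially infinite interprets second-order arithmetic depends on what is asked of an interpretation. If it need only respect deduction and the connectives, then the internal theory interprets every consistent axiomatic theory. Such an interpretation does little for the logicist, since verifying it requires exactly a proof that the theory is consistent relative to $\PAO$.

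A logicist will want the numbers of the interpreted theory to be the numbers that Hume's Principle provides. With that requirement, the internal and external theories draw the line at the same place among the usual subsystems of second-order arithmetic. They recover the mathematics of $\WKL_0$, including the Heine--Borel theorem and Brouwer's fixed point theorem. However sets are represented, they do not recover arithmetical comprehension, which over $\mathsf{RCA}_0$ is equivalent to the Bolzano--Weierstrass theorem \citep[Chs.~III--IV]{Simpson}. In particular, a theory can be conservative over $\PAO$ and still be out of reach.

\appendix
\section{Formal Theories}\label{ap}

$\mathrm I\Sigma_n$ is $\PAO$ with induction restricted to $\Sigma_n$ formulas. The second-order systems are those of \citet{Simpson}. Besides the basic arithmetical axioms, $\mathsf{RCA}_0$ has $\Sigma^0_1$ induction and $\Delta^0_1$ comprehension. $\WKL_0$ adds that every infinite binary tree has a path. $\ACA$ and $\PAT$ have the induction axiom together with comprehension for arithmetical formulas and for all formulas respectively. Identity of sets is defined as coextensiveness. All these theories are put in relational form before translation, with $x=0$ as an atomic predicate.

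A \emph{relative interpretation} recursively assigns a provably non-empty domain to each sort and a formula to each atomic predicate, without parameters, so that the translations of theorems are theorems. Identity may be sent to a congruence. We allow the same in models. Any countable model can then be presented with domain $\omega$ for every sort, by listing its elements with repetitions.

We use the following standard facts, for which see \citet{HP} and \citet{Simpson}.
\begin{enumerate}
\item[(A1)] $\ACA$ is finitely axiomatisable. It is conservative over $\PAO$, and $\PAO$ proves this.
\item[(A2)] For $n\geq1$, $\mathrm I\Sigma_n$ is finitely axiomatisable and $\mathrm I\Sigma_{n+1}\vdash\Con(\mathrm I\Sigma_n)$.
\item[(A3)] (Arithmetised completeness.) For each arithmetically defined theory $T$, there is a first-order formula which, provably in $\PAO+\Con(T)$, defines the full satisfaction relation of a model of $T$. Soundness for models given with their satisfaction relations is provable in $\ACA$.
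\item[(A4)] ($\Sigma_1$-completeness.) For each $\Sigma_1$ formula $\sigma$, $\PAO$ proves that whenever $\sigma(\bar n)$ holds, the corresponding numerical instance is provable in $\PAO$, and hence in $\ACA$.
\item[(A5)] The scheme of \emph{$\Sigma^0_1$ separation} says that, for any two incompatible $\Sigma^0_1$ conditions, some set contains every number satisfying the first and none satisfying the second. It implies $\Delta^0_1$ comprehension, and over $\mathsf{RCA}_0$ it is equivalent to weak K\"onig's lemma \citep[Lemma IV.4.4]{Simpson}.
\end{enumerate}

\end{document}
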